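\documentclass{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\overline{\mathbb N}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{{\Vert #1 \Vert}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Connected complete metric spaces without small connected subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a subspace may be needed to witness the connectedness
of a metric space. In ZFC, for each cardinal $\lambda$ below the first
measurable cardinal, we construct a nondegenerate connected complete metric
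space whose subspaces of density at most $\lambda$ are all ultrametrizable.
We then find the exact threshold: connectedness of metric spaces, complete or
not, reflects to subspaces of density less than $\kappa$ if and only if
$\kappa$ is $\omega_1$-strongly compact. The same is true of covering dimension.
\end{abstract}

\maketitle

Throughout, $\kappa$ is an uncountable cardinal.
We call a topological space {\bf connected below $\kappa$} iff each pair of its
points lies in a connected subspace of density less than $\kappa$.
For $\kappa=\omega_1$ these are the separably connected spaces.
At the other extreme, a metrizable space is {\bf ultrametrizable below $\kappa$}
iff each subspace $A$ of density $\dens(A)<\kappa$ admits a compatible
ultrametric, or equivalently has covering dimension $\dim A\le0$.
In such a space no subspace of density less than $\kappa$ is both connected and
{\bf nondegenerate}, that is, has more than one point.

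Connected metric spaces with no nondegenerate separable connected subsets were
found by Pol in 1975, \cite{Pol}, by Simon in 2001, \cite{Simon}, and by Morayne
and W\'ojcik in 2008, \cite{MW}. In 2009, Banakh, Vovk and W\'ojcik produced a
complete one, \cite{BVW}. Its subspaces of density less than $\mathfrak c$ have
too few distances to be connected, \cite{BVW3}, and this counting argument
cannot pass the continuum. In dimension theory, Kulesza constructed in 1990 a
metrizable space of weight $\mathfrak c$ and positive dimension that is
ultrametrizable below $\mathfrak c$, \cite{Kulesza}. To replace $\mathfrak c$ by
an arbitrary cardinal he assumed an additional axiom. These examples leave open
whether some larger cardinal, say $\mathfrak c^+$ or $\beth_\omega$, could
always suffice to witness connectedness or positive dimension.

Our first result is that no cardinal below the first measurable one suffices,
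even for complete spaces. For each such $\lambda$ we construct in ZFC a
nondegenerate connected complete metric space that is ultrametrizable below
$\lambda^+$, Corollary~\ref{zfc}. In fact, every sequential space is a monotone
quotient of a complete metric space ultrametrizable below $\lambda^+$.

Our second and main result identifies the cardinals that do suffice,
Theorem~\ref{main}. If $\kappa$ is $\omega_1$-strongly compact, then every
connected metric space is connected below $\kappa$, and $\dim\le n$ can be tested
on subspaces of cardinality less than $\kappa$. For every other $\kappa$ there is
a nondegenerate connected complete metric space ultrametrizable below $\kappa$.

The Appendix gives two variants of the example under the same hypothesis. One has
a base of clopen sets, as Kulesza's spaces do, so his additional axiom is replaced
by a necessary and sufficient condition. The other is a locally connected group,
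which answers Problem 8.3 of \cite{BVW2}.

From \cite{BVW,BVW3} we take the cobweb and the plan of iterating it. In place of
counting distances we use a reduced power. This is modelled on the use of reduced
powers of $\mathbb Z$ in abelian group theory, where the same large cardinals
govern the radical defined by homomorphisms to $\mathbb Z$, \cite{EA,BM1}.

\subsection*{$\omega_1$-strongly compact cardinals}
Let $[I]^{<\kappa}$ be the set of subsets of $I$ of cardinality less than
$\kappa$. An ultrafilter on $[I]^{<\kappa}$ is {\em fine} iff it contains
$\{a\colon i\in a\}$ for each $i\in I$. The cardinal $\kappa$ is
{\em $\omega_1$-strongly compact} iff for every set $I$ there is a countably
complete fine ultrafilter on $[I]^{<\kappa}$. Equivalently, every
$\kappa$-complete filter extends to a countably complete ultrafilter, \cite{BM1}.
The property passes to larger cardinals. The least cardinal having it, if there
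is one, is at least the first measurable cardinal. Relative to large cardinals,
it can be equal to the first measurable, \cite{Magidor}, and it can be singular,
\cite{BM1}.

We use the failure of this property in the following form.
A {\em $\kappa$-obstruction} on a set $S$ is a nonempty family $\F$ of subsets
of $S$ such that
\begin{enumerate}[(O1)]
\item any fewer than $\kappa$ members of $\F$ have a common point,
\item no countably complete ultrafilter on $S$ includes $\F$.
\end{enumerate}
Principal ultrafilters are allowed in (O2), so $S$ must be infinite.

\begin{proposition}\label{obstruction}
If $\kappa$ is not $\omega_1$-strongly compact, then there is a
$\kappa$-obstruction.
\end{proposition}
\begin{proof}
Take $I$ such that $S=[I]^{<\kappa}$ carries no countably complete fine
ultrafilter, and let $\F$ consist of the sets $F_i=\{a\in S\colon i\in a\}$,
$i\in I$. Then (O2) holds, and (O1) holds because $a\in\bigcap_{i\in a}F_i$.
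\end{proof}

\begin{proposition}\label{ulam}
If $\lambda$ is infinite and no cardinal $\le\lambda$ is measurable, then the
final segments of $\lambda^+$ form a $\lambda^+$-obstruction.
\end{proposition}
\begin{proof}
Regularity of $\lambda^+$ gives (O1). An ultrafilter containing the final
segments is nonprincipal. The least cardinal that carries a countably complete
nonprincipal ultrafilter is measurable, hence inaccessible,
\cite[Chapter 10]{Jech}. So it cannot be $\le\lambda^+$.
\end{proof}

\section{Preliminaries: monotone inverse limits}

This section supplies the connectedness of our inverse limits.
Lemma~\ref{limit} is a variant of results of Puzio, \cite{Puzio}, which serve the
same purpose in \cite{BVW}. For maps that lift convergent sequences it has a short
direct proof.

Let $\N=\{1,2,\ldots\}$ and let $\NN=\N\cup\{\infty\}$ be its one-point
compactification. By a {\em convergent sequence} in $X$ we mean a continuous map
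$\NN\to X$, so the limit counts as one of the terms.
A continuous map $f\colon Y\to X$ is
\begin{enumerate}[$\bullet$]
\item {\em monotone} iff its fibers are connected,
\item {\em sequence-covering} iff every convergent sequence in $X$ has the form
$f\circ\xi$ for a convergent sequence $\xi$ in $Y$,
\item a {\em resolution} iff it is monotone and sequence-covering.
\end{enumerate}
A sequence-covering map is surjective, and its restriction $f^{-1}(E)\to E$ is
sequence-covering for every $E\subset X$.

\begin{lemma}\label{quotient}
A sequence-covering map $f\colon Y\to X$ onto a sequential space is quotient.
If it is also monotone, then $Y$ is connected iff $X$ is connected.
\end{lemma}
\begin{proof}
Let $f^{-1}(E)$ be closed. Lifting a sequence of points of $E$ together with a
limit, we see that this limit lies in $E$. So $E$ is closed, and $f$ is quotient.
If $f$ is monotone, then every clopen subset of $Y$ is a union of fibers, so it is
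the preimage of a clopen subset of $X$.
\end{proof}

Given maps $f_k\colon X_{k+1}\to X_k$ for $k\ge0$, we write
$$Y=\Big\{(x_k)\in\prod_{k\ge1}X_k\colon f_k(x_{k+1})=x_k\text{ for all }k\ge1\Big\}$$
for the inverse limit. We let $\pi_k\colon Y\to X_k$ be the projection for $k\ge1$,
and $\pi_0=f_0\circ\pi_1$. Every neighborhood of a point $y\in Y$ contains
$\pi_k^{-1}(U)$ for some $k$ and some neighborhood $U$ of $\pi_k(y)$.

\begin{lemma}\label{limit}
If $X_k$ is metrizable for $k\ge1$ and each $f_k$ is a resolution, then $\pi_0$ is
a resolution.
\end{lemma}
\begin{proof}
A convergent sequence in $X_k$ can be lifted through $f_k,f_{k+1},\ldots$ in turn,
and convergence in $Y$ is coordinatewise. So each $\pi_k$ is sequence-covering.

Suppose that a fiber $P=\pi_0^{-1}(x_0)$ has a relatively clopen subset $C$ with
$\emptyset\ne C\ne P$. Call $x\in X_k$ {\em mixed} iff $\pi_k^{-1}(x)$ meets both
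$C$ and $P\setminus C$. Then $x_0$ is mixed.
Let $x_k$ be mixed, so that $\pi_k^{-1}(x_k)\subset P$, and let $E=f_k^{-1}(x_k)$.
By Lemma~\ref{quotient}, $\pi_{k+1}$ restricts to a quotient map of
$\pi_k^{-1}(x_k)$ onto the connected metrizable space $E$. If no point of $E$ were
mixed, the trace of $C$ would be a union of fibers of this map, and its image would
be a nonempty proper clopen subset of $E$. So some $x_{k+1}\in E$ is mixed.

The resulting point $(x_k)_{k\ge1}$ of $P$ lies in the closures of both $C$ and
$P\setminus C$, a contradiction.
\end{proof}

\section{Preliminaries: two-valued functions on a power set}

The connection between large cardinals and sequentially continuous functions on
Cantor cubes goes back to Mazur, \cite{Mazur}, and was developed by Antonovskii and
Chudnovskii, \cite{AC}. We need a two-valued version relative to a family of sets,
and we prove it in full.

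Let $A_n,A,F\subset S$. We say that $A_n\to A$ {\em on} $F$ iff for each $s\in F$
we have $s\in A_n\Leftrightarrow s\in A$ for all large $n$. Two sets {\em agree on}
$F$ iff they have the same intersection with $F$.

\begin{lemma}\label{los}
Let $\F$ be a nonempty family of subsets of $S$ satisfying {\rm(O2)}.
Let $c\colon P(S)\to\{0,1\}$ be such that $c(A_n)\to c(A)$ whenever $A_n\to A$ on
some $F\in\F$. Then $c$ is constant.
\end{lemma}
\begin{proof}
The hypothesis applies to sequences converging on all of $S$. Applied to constant
sequences, it gives $c(A)=c(B)$ whenever $A$ and $B$ agree on some $F\in\F$.

For $A\subset B$ let $[A,B]=\{W\colon A\subset W\subset B\}$. Call this interval a
{\em jump} iff $c(A)\ne c(B)$. Suppose that $c$ is not constant. Then some
$[\emptyset,B]$ is a jump. Call a jump $[A,B]$ {\em tight} iff for every jump
$[A',B']\subset[A,B]$, every $E\in\{A',B'\}$ and every $W\in[A,B]$,
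$$W\text{ agrees with }E\text{ on }B'\setminus A'\ \implies\ c(W)=c(E).$$

We claim that there is a tight jump. Otherwise we can choose a decreasing sequence
of jumps $[A_n,B_n]$, together with $W_n\in[A_n,B_n]$ and
$E_n\in\{A_{n+1},B_{n+1}\}$, such that $c(W_n)\ne c(E_n)$ and
$$W_n\sd E_n\subset(B_n\setminus A_n)\setminus(B_{n+1}\setminus A_{n+1}).$$
The sets on the right are pairwise disjoint. Since $A_n$ increases and $B_n$
decreases, some subsequence of $E_n$ is monotone and so converges on $S$. The
corresponding subsequence of $W_n$ has the same limit. This contradicts
$c(W_n)\ne c(E_n)$.

Fix a tight jump $[A,B]$. For $H\subset S$ let $H^*=A\cup(H\cap B)$, and let
$$\U=\{H\subset S\colon c(H^*)=c(B)\}.$$
Then $S\in\U$ and $\emptyset\notin\U$. We use tightness three times.
\begin{enumerate}[$\bullet$]
\item Let $H\in\U$ and $H\subset G$. Then $[A,H^*]$ is a jump and $G^*$ agrees with
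$H^*$ on $H^*\setminus A$. So $G\in\U$.
\item Let $H\notin\U$. Then $[H^*,B]$ is a jump and $(S\setminus H)^*$ agrees with
$B$ on $B\setminus H^*$. So $S\setminus H\in\U$.
\item Let $H\in\U$ and $G\cap H\notin\U$. Then $[(G\cap H)^*,H^*]$ is a jump, and
both $G^*$ and $(G\cap H)^*$ miss $H^*\setminus(G\cap H)^*$. So $G\notin\U$.
\end{enumerate}
Thus $\U$ is an ultrafilter. It is countably complete, since $H_n^*$ converges to
$(\bigcap_nH_n)^*$ for a decreasing sequence $H_n$. Finally, $F^*$ agrees with $B$
on $F$, so $\F\subset\U$. This contradicts (O2).
\end{proof}

\section{Resolutions whose small pieces factor through an ultrametric space}

\subsection*{The cobweb over a family of sequences}
We adapt the cobweb of \cite{BVW,BVW3} to an arbitrary set $V$ with a set $\Sigma$
of maps $\xi\colon\NN\to V$. No topology on $V$ is involved.

Take the graph whose vertex set is the disjoint union of $V$ and $\Sigma$ and which
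has, for each $\xi\in\Sigma$ and $n\in\NN$, a separate edge $e_{\xi,n}$ of length
$2$ joining $\xi$ to $\xi(n)$. Give it the path metric truncated at $1$. This metric
is complete. Indeed, a Cauchy sequence eventually stays in one edge or within path
distance $1$ of one vertex, and the latter set is a hedgehog with spikes of length $1$.

For each $\xi\in\Sigma$ and each finite $n$, delete from $e_{\xi,n}$ the points
whose distance from $\xi$ lies in $(0,1/n)$. What remains is a closed subset $Z$ of
the graph, the {\em cobweb over} $(V,\Sigma)$. Define $p\colon Z\to V$ by
$$p(v)=v\ \text{ for }v\in V,\qquad p(\xi)=\xi(\infty),\qquad
p(z)=\xi(n)\ \text{ for }z\in Z\cap e_{\xi,n}\setminus\{\xi\}.$$

\begin{lemma}\label{cobweb}
The cobweb $Z$ is a complete metric space bounded by one, and
\begin{enumerate}[(1)]
\item the fibers of $p$ are connected,
\item each $\xi\in\Sigma$ equals $p\circ\tilde\xi$ for a convergent sequence
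$\tilde\xi$ in $Z$,
\item if $A\subset Z$ and $g$ is a function from $V$ to a topological space such that
$g\circ\xi$ is a convergent sequence for each $\xi\in A\cap\Sigma$, then $g\circ p$
is continuous on $A$,
\item $|A\cap\Sigma|\le\dens(A)$ and $|p(A)|\le\dens(A)+\aleph_0$ for all $A\subset Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fiber $p^{-1}(v)$ is a union of arcs starting at $v$, which gives (1).
For (2), let $\tilde\xi(\infty)=\xi$ and let $\tilde\xi(n)$ be the point of
$e_{\xi,n}$ at path distance $1/n$ from $\xi$.
The map $p$ is locally constant at each point outside $\Sigma$, and it sends the open
ball of radius $1/m$ about $\xi\in\Sigma$ onto $\{\xi(n)\colon m<n\le\infty\}$. This
gives (3). It also gives (4), because distinct points of $\Sigma$ are at distance $1$.
\end{proof}

\subsection*{The reduced power}
Every space $X$ is a sequence-covering image of an ultrametrizable space $M$, but the
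fibers of this map are totally disconnected. We replace a point of a fiber by an
$S$-indexed family of points of that fiber, and we test convergence only on a member
of $\F$. By (O2) the fibers become connected. By (O1), any fewer than $\kappa$
sequences can be tested at one index, and evaluation at that index leads back to $M$.

\begin{theorem}\label{machine}
Let $\F$ be a $\kappa$-obstruction on $S$ and let $X$ be a topological space.
Then there are a complete metric space $Z$ bounded by one, a resolution
$f\colon Z\to X$, an ultrametrizable space $M$ and a continuous map $q\colon M\to X$
such that
\begin{enumerate}[(1)]
\item for every $A\subset Z$ with $\dens(A)<\kappa$ there is a continuous
$g\colon A\to M$ with $f|A=q\circ g$,
\item $|f(A)|\le\dens(A)+\aleph_0$ for every $A\subset Z$,
\item $|Z|\le2^{|S|}$ if $|X|\le2^{|S|}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be the topological sum of copies of $\NN$, one for each convergent sequence in
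$X$, and let $q$ act on each copy as that sequence. Then $M$ is ultrametrizable and $q$
is sequence-covering. Let
$$V=\{v\in M^S\colon q\circ v\text{ is constant}\},$$
and let $\bar q(v)\in X$ be the constant value of $q\circ v$. Let $\Sigma$ consist of
all $\xi\colon\NN\to V$ for which there is an $F_\xi\in\F$ with
$$\xi(n)(s)\to\xi(\infty)(s)\ \text{ in }M\quad\text{for every }s\in F_\xi.$$
Let $Z$ be the cobweb over $(V,\Sigma)$ and let $f=\bar q\circ p$.

For $\xi\in\Sigma$ pick $s\in F_\xi$. Then $\bar q(\xi(n))=q(\xi(n)(s))$ converges to
$\bar q(\xi(\infty))$. So $f$ is continuous by Lemma~\ref{cobweb}(3).

A convergent sequence in $X$ lifts to $M$. If points of $M$ are regarded as constant
functions on $S$, the lift is a member of $\Sigma$, and Lemma~\ref{cobweb}(2) lifts it
to $Z$. So $f$ is sequence-covering.

To see that $f$ is monotone, fix $x\in X$ and a continuous
$c\colon f^{-1}(x)\to\{0,1\}$. We have $f^{-1}(x)=p^{-1}(V_x)$, where
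$V_x=(q^{-1}(x))^S$. By Lemma~\ref{cobweb}(1), $c=\bar c\circ p$ for a function
$\bar c$ on $V_x$. If $\xi\in\Sigma$ takes its values in $V_x$, then $\tilde\xi$ lies
in $f^{-1}(x)$, so $\bar c(\xi(n))\to\bar c(\xi(\infty))$.
Given $u,v\in V_x$ and $A\subset S$, let $w_A\in V_x$ be equal to $v$ on $A$ and to $u$
on $S\setminus A$. If $A_n\to A$ on some $F\in\F$, then the sequence $w_{A_n}$, with
$w_A$ as its term at infinity, belongs to $\Sigma$. Therefore Lemma~\ref{los} applies to
$A\mapsto\bar c(w_A)$ and yields
$$\bar c(u)=\bar c(w_\emptyset)=\bar c(w_S)=\bar c(v).$$
Hence $c$ is constant and $f^{-1}(x)$ is connected.

Now let $\dens(A)<\kappa$. By Lemma~\ref{cobweb}(4), $|A\cap\Sigma|<\kappa$. By (O1),
there is an $s\in S$ that lies in $F_\xi$ for every $\xi\in A\cap\Sigma$. Define
$g(z)=p(z)(s)$ for $z\in A$. Then $q\circ g=f|A$, and $g$ is continuous by
Lemma~\ref{cobweb}(3). This proves (1).

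Statement (2) follows from Lemma~\ref{cobweb}(4). If $|X|\le2^{|S|}$, then $M$, $V$,
$\Sigma$ and $Z$ in turn have cardinality at most $2^{|S|}$, which is (3).
\end{proof}

\section{A connected complete metric space ultrametrizable below $\kappa$}

Iterating Theorem~\ref{machine} turns the factorizations into an embedding. We also
retain the property introduced in \cite{BVW}: a metric $d$ is {\em economical} iff
$|d(A\times A)|\le\dens(A)$ for each infinite set $A$.

\begin{theorem}\label{resolution}
Suppose that there is a $\kappa$-obstruction on $S$. Then every topological space $X$
has a resolution $Y\to X$, where $Y$ is a complete economical metric space that is
ultrametrizable below $\kappa$. If $|X|\le2^{|S|}$, then $|Y|\le2^{|S|}$.
\end{theorem}
\begin{proof}
Let $X_0=X$. Applying Theorem~\ref{machine} to $X_k$, we get a complete metric space
$(X_{k+1},d_{k+1})$, a resolution $f_k\colon X_{k+1}\to X_k$ and a map
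$q_k\colon M_k\to X_k$. Let $Y$ be the inverse limit, with the compatible metric
$$d(y,y')=\max_{k\ge1}2^{-k}d_k(\pi_k(y),\pi_k(y')).$$
It is complete because $Y$ is closed in the product. By Lemma~\ref{limit},
$\pi_0\colon Y\to X$ is a resolution. The bound on $|Y|$ follows from
Theorem~\ref{machine}(3).

Let $A\subset Y$ have density less than $\kappa$. So does each $\pi_{k+1}(A)$, and there
are continuous maps $g_k\colon\pi_{k+1}(A)\to M_k$ with
$q_k\circ g_k\circ\pi_{k+1}=\pi_k$ on $A$. Define
$$G\colon A\to\prod_{k\ge1}M_k,\qquad G(y)=\big(g_k(\pi_{k+1}(y))\big)_{k\ge1}.$$
This map is continuous, and its composition with $\prod_kq_k$ is the inclusion of $A$ in
$\prod_{k\ge1}X_k$. So $G$ is an embedding. A countable product of ultrametrizable spaces
is ultrametrizable, hence so is $A$.

That $d$ is economical is seen as in \cite{BVW}. For infinite $A\subset Y$,
Theorem~\ref{machine}(2) gives $|\pi_k(A)|=|f_k(\pi_{k+1}(A))|\le\dens(A)$, and each value
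of $d$ on $A\times A$ is determined by some $k$ and two points of $\pi_k(A)$.
\end{proof}

\begin{corollary}\label{example}
If $\kappa$ is not $\omega_1$-strongly compact, then every (connected) sequential space is
a monotone quotient of a (connected) complete metric space ultrametrizable below $\kappa$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{obstruction}, Theorem~\ref{resolution} and Lemma~\ref{quotient}.
\end{proof}

\begin{corollary}\label{zfc}
Let $\lambda$ be an infinite cardinal such that no cardinal $\le\lambda$ is measurable,
for example $\lambda=\mathfrak c$ or $\lambda=\beth_\omega$. Then there is a nondegenerate
connected complete metric space of cardinality at most $2^{\lambda^+}$ in which every
subspace of density at most $\lambda$ is ultrametrizable.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{resolution} to $X=[0,1]$ and the obstruction of
Proposition~\ref{ulam}, and use Lemma~\ref{quotient}.
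\end{proof}

\section{Reflection at $\omega_1$-strongly compact cardinals}

We now show that the hypothesis of Corollary~\ref{example} is necessary. Bagaria and
Magidor proved that nonmetrizability of first countable spaces reflects below an
$\omega_1$-strongly compact cardinal, \cite{BM2}, and our arguments are of the same kind.
Some extra work is needed to obtain a small set that is itself connected.

A space is {\em countably tight} iff each point in the closure of a set is in the closure
of a countable subset of it. Given an ultrafilter on a set of indices $a$, we say
``for almost all $a$'' in the sense of that ultrafilter, and for sets $C_a$ we write
$$\lim C_a=\{x\colon x\in C_a\text{ for almost all }a\}.$$

\begin{lemma}\label{ultralimit}
Let $X$ be countably tight and let the ultrafilter be countably complete. Suppose that
$Q_a\subset X$, that $\lim Q_a=X$, and that $C_a$ is a relatively open subset of $Q_a$.
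Then $\lim C_a$ is open in $X$.
\end{lemma}
\begin{proof}
Otherwise some $x\in\lim C_a$ lies in the closure of a countable set $D$ disjoint from
$\lim C_a$. By countable completeness there is an $a$ with $x\in C_a$ and
$D\subset Q_a\setminus C_a$. This is impossible, since $C_a$ is open in $Q_a$.
\end{proof}

\begin{theorem}\label{reflect}
Let $\kappa$ be $\omega_1$-strongly compact.
\begin{enumerate}[(1)]
\item Any two points of a connected countably tight space $X$ lie in a connected subset of
cardinality less than $\kappa$.
\item If $X$ is metrizable and $\dim a\le n$ for all $a\in[X]^{<\kappa}$, then $\dim X\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a countably complete fine ultrafilter on $[X]^{<\kappa}$. Fineness says that
$\lim a=X$.

(1) On each $a\in[X]^{<\kappa}$ define equivalence relations $\sim_\alpha$ by transfinite
recursion. All points are equivalent under $\sim_0$. The classes of $\sim_{\alpha+1}$ are
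the quasi-components of the classes of $\sim_\alpha$. At limit stages take intersections.
The sequence stabilizes, and the final classes are connected. If $u,v\in a$ lie in different
final classes, let $r_a(u,v)$ be the largest $\alpha$ with $u\sim_\alpha v$.

Call a pair $(u,v)$ of points of $X$ {\em split} iff $r_a(u,v)$ is defined for almost all
$a$. A pair that is not split lies in a final class of some $a$, so it is enough to show that
no pair is split. Suppose otherwise. Order the split pairs by letting $(u',v')\prec(u,v)$ iff
$r_a(u',v')<r_a(u,v)$ for almost all $a$. By countable completeness, an infinite descending
chain would give a descending sequence of ordinals for a single $a$. So there is a minimal
split pair $(u,v)$.

When $r_a(u,v)$ is defined, let $Q_a$ be the class of $u$ at stage $r_a(u,v)$, and choose a
relatively clopen $C_a\subset Q_a$ with $u\in C_a$ and $v\notin C_a$. For other $a$ let
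$Q_a=C_a=\emptyset$. If some $z\in X$ were outside $\lim Q_a$, then $(u,z)$ would be split
and $(u,z)\prec(u,v)$. Hence $\lim Q_a=X$. By Lemma~\ref{ultralimit}, the complementary sets
$\lim C_a$ and $\lim(Q_a\setminus C_a)$ are open. One contains $u$ and the other contains $v$,
which contradicts the connectedness of $X$.

(2) Let $U_1,\ldots,U_m$ be an open cover of $X$. Each $a$ is covered by relatively open sets
$C_a^i\subset U_i\cap a$, $i\le m$, no $n+2$ of which have a common point. The sets
$\lim C_a^i\subset U_i$ are open by Lemma~\ref{ultralimit}. Since $m$ is finite, they cover
$X$ and no $n+2$ of them have a common point.
\end{proof}

\begin{theorem}\label{main}
For an uncountable cardinal $\kappa$ and an integer $n\ge0$ the following are equivalent.
\begin{enumerate}[(1)]
\item $\kappa$ is $\omega_1$-strongly compact.
\item Any two points of a connected countably tight space lie in a connected subset of
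cardinality less than $\kappa$.
\item Every connected metric space is connected below $\kappa$.
\item Every nondegenerate connected complete metric space has a nondegenerate connected
subspace of density less than $\kappa$.
\item Every metric space with $\dim>n$ has a subspace of cardinality less than $\kappa$ with
$\dim>n$.
\item Every complete metric space with $\dim>n$ has a subspace of density less than $\kappa$
with $\dim>n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{reflect}, (1) implies (2) and (5). The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4) and (5)$\Rightarrow$(6) are immediate.

Suppose that (1) fails. Corollary~\ref{example}, applied to $[0,1]$, gives a nondegenerate
connected complete metric space $Y$ that is ultrametrizable below $\kappa$. So (4) fails.
Morita proved that $\dim(T\times[0,1])=\dim T+1$ for every nonempty paracompact space $T$,
\cite{Morita}. Since $\dim Y\ge1$, the complete space $Y\times[0,1]^n$ has dimension at least
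$n+1$. Each of its subspaces of density less than $\kappa$ lies in a product $A\times[0,1]^n$
with $\dim A\le0$, and so has dimension at most $n$. Hence (6) fails too.
\end{proof}

In particular, if there are no measurable cardinals, then no cardinal at all bounds the size
of the subspaces needed to witness connectedness or dimension in complete metric spaces.

\section{Appendix: a zero-dimensional example and a locally connected group}

In both theorems below the assumption on $\kappa$ is necessary, by Theorem~\ref{reflect}.

\subsection*{A space with a clopen base}
Metric spaces with $\ind=0$ and $\dim>0$ go back to Roy, \cite{Roy}. To obtain one that is
ultrametrizable below $\kappa$, we let each point of the reduced power carry a countable set.
The use of an increasing family of zero-dimensional sets to create clopen neighborhoods is
borrowed from Dowker's example, \cite[6.2.20]{En}.

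\begin{theorem}\label{clopen}
If $\kappa$ is not $\omega_1$-strongly compact, then there is a complete metric space $Y$,
ultrametrizable below $\kappa$, with $\ind Y=0$ and $\dim Y>0$.
\end{theorem}
\begin{proof}
Fix a $\kappa$-obstruction. For a metric space $X$ take $M,q,V,\bar q,\Sigma$ from the proof of
Theorem~\ref{machine}. Let $V'$ be the set of pairs $(v,a)$, where $v\in V$ and $a$ is a countable
subset of $X$ containing $\bar q(v)$. Let $\Sigma'$ consist of the maps $n\mapsto(\xi(n),a_n)$
from $\NN$ to $V'$ such that $\xi\in\Sigma$, $a_1\subset a_2\subset\cdots$ and
$a_\infty=\bigcup_{n\in\N}a_n$. Let $Z$ be the cobweb over $(V',\Sigma')$. If $p(z)=(v,a)$, put
$f(z)=\bar q(v)$ and $h(z)=a$. As before, $f\colon Z\to X$ is continuous and satisfies
Theorem~\ref{machine}(1). It has three further properties.
\begin{enumerate}[(i)]
\item For countable $a\subset X$, the set $\{z\colon h(z)\subset a\}$ is clopen and $f$ maps it
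into $a$.
\item A convergent sequence in $X$ with all terms in a countable set $a$ lifts to a convergent
sequence in $Z$ on which $h$ has the constant value $a$.
\item For each $x\in X$ and each continuous $c\colon f^{-1}(x)\to\{0,1\}$ there is a countable
$a\ni x$ such that $c$ is constant on $\{z\in f^{-1}(x)\colon h(z)\supset a\}$.
\end{enumerate}
Statements (i) and (ii) follow from Lemma~\ref{cobweb}(3) and (2). For (iii), the proof of
monotonicity in Theorem~\ref{machine} shows that $c$ takes a single value $\gamma(a)$ on
$\{z\in f^{-1}(x)\colon h(z)=a\}$. By Lemma~\ref{cobweb}(2), $\gamma(a_n)$ converges for every
increasing sequence $a_n$. If (iii) failed, we could choose such a sequence with $\gamma(a_n)$
alternating.

Start with $X_0=[0,1]$ and iterate this step to get $f_k\colon X_{k+1}\to X_k$. The inverse limit
$Y$ is complete and ultrametrizable below $\kappa$, exactly as in Theorem~\ref{resolution}.

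Let $y\in Y$, $k\ge1$, $\e>0$ and $a=h(\pi_{k+1}(y))$. Choose $r\in(0,\e)$ that is not the distance
from $\pi_k(y)$ to a point of $a$. By (i),
$$\{y'\in Y\colon h(\pi_{k+1}(y'))\subset a,\ d_k(\pi_k(y'),\pi_k(y))<r\}$$
is a clopen neighborhood of $y$. So $\ind Y=0$.

To prove $\dim Y>0$, suppose that a continuous $c\colon Y\to\{0,1\}$ equals $0$ on $\pi_0^{-1}(0)$
and $1$ on $\pi_0^{-1}(1)$. A {\em rule} $\sigma$ assigns to each point of each $X_j$ a countable
subset of $X_j$. A point $y\in Y$ {\em obeys $\sigma$ from level} $k$ iff
$h(\pi_{j+1}(y))\supset\sigma(\pi_j(y))$ for all $j\ge k$. Say that $x\in X_k$ has {\em color} $i$
iff, for some rule $\sigma$, we have $c(y)=i$ for all $y\in\pi_k^{-1}(x)$ obeying $\sigma$ from
level $k$.

By (ii), every convergent sequence in $X_k$ lifts to one in $Y$ whose terms all obey a given rule
from level $k$. Countably many rules can be replaced by their pointwise union. It follows that a
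point has at most one color, and that color is a continuous function on the set of colored points
of $X_k$.

Suppose that $x\in X_k$ and that each $z\in f_k^{-1}(x)$ has a color, witnessed by $\sigma_z$.
By (iii), there are $a$ and $i$ such that this color is $i$ whenever $h(z)\supset a$. Take a rule
$\sigma$ with $\sigma(x)=a$ that coincides with $\sigma_z$ at $z$ and at all points mapped to $z$
by the bonding maps. It witnesses that $x$ has color $i$.

So an uncolored point of $X_0$ would yield a point $y\in Y$ with every $\pi_k(y)$ uncolored. This is
impossible, since $c$ is constant on $\pi_k^{-1}(\pi_k(y))$ for large $k$. Thus color is a continuous
function $[0,1]\to\{0,1\}$ taking both values, a contradiction.
\end{proof}

\subsection*{A locally connected group}
Completeness has to be given up here, because a nondegenerate connected and locally connected complete
metric space contains an arc, \cite[6.3.11]{En}. For $\kappa=\omega_1$ the next theorem answers
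Problem 8.3 of \cite{BVW2}. The group is a free Boolean group with a metric of Graev's type.

\begin{theorem}\label{group}
If $\kappa$ is not $\omega_1$-strongly compact, then there is a nontrivial connected, locally connected
abelian group with an invariant metric that is ultrametrizable below $\kappa$.
\end{theorem}
\begin{proof}
By Corollary~\ref{example}, there is a nondegenerate connected metric space $Y$ ultrametrizable below
$\kappa$. After rescaling and truncating the metric, $Y$ has diameter $1$ and contains points $y_0,y_1$
at distance $1$.

Let $T_0$ be a two-point metric space. To form $T_{k+1}$, attach to each pair of distinct points
$x,x'\in T_k$ a copy of $Y$ scaled by $d(x,x')$, identifying $y_0,y_1$ with $x,x'$. Distances between
different pieces are measured by the shortest route through the attaching points. Let $T=\bigcup_kT_k$.
Any two points $x,x'\in T$ lie in a connected set of diameter $d(x,x')$. Each $T_k$ is closed in $T$, and
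$T_{k+1}\setminus T_k$ is a topological sum of subspaces of copies of $Y$. By the countable sum theorem,
$T$ is ultrametrizable below $\kappa$.

For $A\subset T$ let $B(A)$ be the group of finite subsets of $A$ of even cardinality under symmetric
difference. Let $\norm g$ be the least total length of a partition of $g$ into pairs. Superimposing
partitions of $g$ and $h$ gives paths that pair the points of $g\sd h$, so
$\norm{g\sd h}\le\norm g+\norm h$. Thus $\norm{g\sd h}$ is an invariant metric on $B(T)$.

Let $\{x_i,x_i'\}$ be the pairs of an optimal partition of $g$, and let $C_i\supset\{x_i,x_i'\}$ be
connected of diameter $d(x_i,x_i')$. The map that sends $(z_i)\in\prod_iC_i$ to the sum of the elements
$\{x_i\}\sd\{z_i\}$ is continuous. Its image contains $\emptyset$ and $g$ and stays within $\norm g$ of
$\emptyset$. So all balls of $B(T)$ are connected, and $B(T)$ is connected and locally connected.

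Suppose that distinct points of $g$ are at least $\e$ apart and that $\norm{g\sd h}<\e$. An optimal
partition of $g\sd h$ then pairs each point of $g\setminus h$ with a point of $h\setminus g$. This has
three consequences. First, $B(A)$ is closed if $A$ is closed. Second, $|h|\ge|g|$, so the sets
$\{g\colon|g|\le2m\}$ are closed. Third, if $|h|=|g|$, then $\norm{g\sd h}$ is the total displacement of a
bijection from $g$ to $h$. Hence the layer $\{g\in B(A)\colon|g|=2m\}$ is an $F_\sigma$ subset of $B(A)$
that is locally isometric to a subspace of $A^{2m}$ with the sum metric.

A subspace of $B(T)$ of density less than $\kappa$ therefore lies in $B(A)$ for some closed $A\subset T$ of
density less than $\kappa$. Since $A$ is ultrametrizable, each layer of $B(A)$ has dimension at most zero
by the locally finite sum theorem. The countable sum theorem gives $\dim B(A)\le0$.
\end{proof}

\subsection*{Further developments}
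The counterexamples in Theorem~\ref{main} establish a gap of one between the dimension of a space and that
of its small subspaces. We do not know whether, for every $\kappa$ that is not $\omega_1$-strongly compact,
a metric space ultrametrizable below $\kappa$ can have dimension two or more. It would also be interesting to
know which cardinals $\mu$ occur as the density of a nondegenerate connected complete metric space that is
ultrametrizable below $\mu$ itself.

\medskip
The outside results used in the proofs are the theorem on measurable cardinals quoted in
Proposition~\ref{ulam}, Morita's theorem quoted in Theorem~\ref{main}, and standard dimension theory of
metrizable spaces, \cite[Chapter 7]{En}: the subspace theorem, the countable and locally finite sum theorems
for closed sets, and the equivalence of $\dim\le0$ with ultrametrizability.

\end{document}
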